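\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Nt}{\widetilde{N}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dsig}{\,\mathrm{d}\sigma}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} #2\par\smallskip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\di}{div}

\begin{document}

\title[Parabolic Regularity and Dirichlet problems: a direct proof]{From the parabolic Regularity problem to the adjoint Dirichlet problem: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

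\begin{abstract}
Let $L=\di(A\nabla\cdot)-\partial_t$ have bounded, measurable, elliptic coefficients on a $\Lip(1,1/2)$ cylinder. Dindo\v{s} and Dyer proved that solvability of the Regularity problem $(R)_p$ for $L$ implies solvability of the Dirichlet problem $(D^*)_{p'}$ for its adjoint.

We give a short proof in the same generality. It rests on one integration by parts, the maximum principle and the classical local estimates for weak solutions. It needs no Green's function, no doubling or comparison estimates for parabolic measure, and no reverse H\"older inequality.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the duality between boundary value problems for the operators
\[
L=\di(A\nabla\cdot)-\partial_t,\qquad L^*=\di(A^*\nabla\cdot)+\partial_t
\]
on a time-varying domain $\Omega$ whose boundary is Lipschitz in space and H\"older continuous of order $1/2$ in time. The real matrix $A(X,t)$ need not be symmetric or continuous.

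On a Lipschitz domain the $L^2$ Dirichlet problem for the Laplacian is always solvable \cite{Dah77}. On a $\Lip(1,1/2)$ domain, by contrast, even caloric measure can be singular \cite{KW88}, and positive results for the heat equation require more regularity in time \cite{LM95,HL96}. In this generality one therefore looks for implications between boundary value problems.

Kenig and Pipher \cite{KP93} showed that $(R)_p$ implies $(D^*)_{p'}$ for elliptic operators; see \cite{DFM22,MT21} for rougher domains. Parabolic versions with constant coefficients appear in \cite{HL96,Nys06}, and the general parabolic theorem is due to Dindo\v{s} and Dyer \cite{DD17}. Partial converses are proved in \cite{DN24,Din26}, both of which refer to \cite{DD17} for the direction considered here.

The proof in \cite{DD17} follows \cite{KP93} and establishes a reverse H\"older inequality for the adjoint parabolic measure. It uses the comparison of that measure with the Green's function, its doubling property, a Carleson type estimate and a change of pole. It then concludes by the characterisation of Dirichlet solvability through reverse H\"older weights \cite[Theorem 6.2]{Nys97}. The arguments of \cite{HLe18,GH20,MT21} do without doubling, but they pass through a weak reverse H\"older inequality and its self-improvement.

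We replace all of this by two observations. First, let $u$ solve $Lu=0$ with a bump as its datum, placed just \emph{before} a given interior point. Then $u\gtrsim1$ near the point, while $u$ vanishes on the boundary at all later times. These are the only times that matter to an adjoint solution $v$ near the point, so Green's identity bounds $v$ there directly. A standard decomposition turns this bound into an estimate of weak type $(p',p')$. Second, the maximum principle improves weak type to strong type, with the same exponent.

\begin{theorem}[\cite{DD17}]\label{T:main}
Let $\Omega\subset\R^n\times\R$ be a $\Lip(1,1/2)$ cylinder, and let $A$ be a measurable real matrix function with
\begin{equation}\label{E:elliptic}
\lambda|\xi|^2\le A(X,t)\xi\cdot\xi,\qquad |A(X,t)|\le\Lambda
\end{equation}
for some $\lambda,\Lambda>0$, all $\xi\in\R^n$ and a.e.\ $(X,t)\in\R^{n+1}$. Let $1<p<\infty$ and $p'=p/(p-1)$. If $(R)_p$ is solvable for $L$ in $\Omega$, then $(D^*)_{p'}$ is solvable for $L^*$ in $\Omega$.
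\end{theorem}

Section 2 contains the definitions. Section 3 records the classical estimates that we quote and proves two elementary lemmas. Theorem \ref{T:main} is proved in Section 4.

\section{Preliminaries}

We write $q=p'$, and $\nabla$ is the spatial gradient. Implied constants may depend on $n,p,\lambda,\Lambda$, the character and scale of $\Omega$, and the constant in $(R)_p$. Integrals with no indicated measure are Lebesgue integrals in $\R^{n+1}$.

\subsection{Lip(1,1/2) cylinders}

Put $\|(X,t)\|=|X|+|t|^{1/2}$. Let $B_r(Z)$ be the open ball for the resulting metric, and let $B_r^-(Z)$ and $B_r^+(Z)$ be its earlier and later halves. An \emph{$\ell$-cylinder} of size $d$ is a set which, after a translation and a spatial rotation, has the form
\[
\{(x_0,x,t)\in\R\times\R^{n-1}\times\R:\ |x_0|\le(\ell+1)d,\ |x|\le d,\ |t|\le d^2\}.
\]

\begin{definition}
Let $\Omega$ be an open set whose time slices $\Omega_\tau$ are non-empty bounded domains. It is a \emph{$\Lip(1,1/2)$ cylinder} with character $(\ell,N_0,C_0)$ and scale $r_0$ if the following holds for each $\tau\in\R$. For some $d\in[r_0/C_0,C_0r_0]$, the set $\pO\cap\{|t-\tau|\le d^2\}$ is covered by at most $N_0$ $\ell$-cylinders of size $d$. In each concentric cylinder of size $8d$, the set $\Omega$ is given by $x_0>\phi(x,t)$, where
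\[
\phi(0,0)=0,\qquad|\phi(x,t)-\phi(y,s)|\le\ell\big(|x-y|+|t-s|^{1/2}\big).
\]
\end{definition}

The slices have diameter comparable to $r_0$. The boundary carries the measure $\mathrm d\sigma=\mathrm d\mathcal H^{n-1}|_{\partial\Omega_t}\,\mathrm dt$, and $\|\cdot\|_p$ denotes the norm of $L^p(\pO,\sigma)$. For $Z\in\Omega$ and $P\in\pO$ let
\[
\delta(Z)=\inf_{P'\in\pO}\|Z-P'\|,\qquad \Delta_r(P)=B_r(P)\cap\pO,\qquad T_r(P)=B_r(P)\cap\Omega.
\]
In local coordinates $\delta\le x_0-\phi\le(1+\ell)\delta$ and $\mathrm d\sigma\sim\mathrm dx\,\mathrm dt$. Consequently
\begin{equation}\label{E:slice}
\delta(X,t)\sim\dist(X,\partial\Omega_t)\lesssim r_0\qquad\text{in }\Omega,
\end{equation}
and for all $P\in\pO$ and all $r>0$,
\begin{equation}\label{E:geom}
\sigma(\Delta_r(P))\lesssim r^{n+1},\qquad
\int_{T_r(P)}\delta^{-1/2}\lesssim r^{n+3/2},\qquad
|B_r^\pm(P)\setminus\Omega|\gtrsim r^{n+2}.
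\end{equation}
For $r\ll r_0$ these bounds are read off in coordinates. For $r\gtrsim r_0$, summing over time slabs of length $r_0^2$ bounds the first two quantities by $Cr^2r_0^{n-1}$ and $Cr^2r_0^{n-1/2}$. The third bound follows from monotonicity when $r\sim r_0$, and from $|T_r(P)|\lesssim r^2r_0^n$ when $r\gg r_0$.

\subsection{Parabolic measure}

A \emph{solution} of $Lu=0$ is a function, locally in $L^\infty_tL^2_X$ and with $\nabla u\in L^2_{\mathrm{loc}}$, such that $\int(A\nabla u\cdot\nabla\psi-u\,\partial_t\psi)=0$ for all test functions $\psi$. For a \emph{subsolution} this integral is $\le0$ whenever $\psi\ge0$. The definitions for $L^*$ are analogous. Solutions are continuous.

As usual, the boundary value problems are formulated through the solution of the continuous Dirichlet problem; see \cite{Nys97,CDK15}. It provides probability measures $\omega^Z$ and $\omega_*^Z$ on $\pO$ such that, for bounded Borel $f$ and $g$,
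\[
u_f(Z)=\int_{\pO}f\,\mathrm d\omega^Z,\qquad v_g(Z)=\int_{\pO}g\,\mathrm d\omega_*^Z
\]
solve $Lu_f=0$ and $L^*v_g=0$ in $\Omega$. These solutions attain their datum at every point where it is continuous. The measure $\omega^{(X,t)}$ is carried by times $\le t$, and $\omega_*^{(X,t)}$ by times $\ge t$.

\subsection{Non-tangential Cones and Maximal Functions}

For $P\in\pO$ let $\Gamma(P)=\{Z\in\Omega:\|Z-P\|<a\delta(Z)\}$ and
\[
N(v)(P)=\sup_{\Gamma(P)}|v|,\qquad
\Nt(F)(P)=\sup_{Z\in\Gamma(P)}\Big(\fint_{B_{\delta(Z)/2}(Z)}|F|^2\Big)^{1/2}.
\]
It is standard that the choice of cones affects the $L^p$ norms of these functions only by constants. We fix a large aperture $a>1+\ell$ in Section 3. The cones in $\Nt$ may be truncated at any fixed height, since only points arbitrarily close to $\pO$ will be used.

\subsection{The Parabolic Sobolev Space}

On $\R^{n-1}\times\R$, let $\mathbb D$ be the Fourier multiplier whose symbol is the positive root $\mu$ of $|\xi|^2\mu^{-2}+\tau^2\mu^{-4}=1$, and put
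\[
\|f\|_{L^p_{1,1/2}}=\|\mathbb Df\|_{L^p}+\|f\|_{L^p}.
\]
This norm is finite on $C_c^\infty$. It is transferred to $\pO$ by the graph coordinates and a partition of unity. As in \cite[Section 4, Step 1]{DD17}, a datum supported in one coordinate cylinder is measured, up to constants, by the norm of its pullback in that cylinder; see Remark \ref{R:norm}.

\subsection{The Regularity and Dirichlet Problems}

\begin{definition}
The problem $(R)_p$ is \emph{solvable} if $\|\Nt(\nabla u_f)\|_p\le C\|f\|_{L^p_{1,1/2}(\pO)}$ for all continuous $f\in L^p_{1,1/2}(\pO)$. The problem $(D^*)_q$ is \emph{solvable} if $\|N(v_g)\|_q\le C\|g\|_q$ for all continuous $g\in L^q(\pO,\sigma)$.
\end{definition}

We apply $(R)_p$ only to bumps. Fix a smooth $\varphi:\R^{n-1}\times\R\to[0,1]$, equal to $1$ on the unit parabolic ball and supported in its double. Given $P=(\phi(y,s),y,s)\in\pO$ and $0<\rho\ll r_0$, let $f$ be the datum with pullback $\varphi((x-y)/\rho,(t-s)/\rho^2)$. By scaling, its norm is at most $C(\rho^{-1}+1)\rho^{(n+1)/p}$. Thus, with $K=2(1+\ell)$, solvability of $(R)_p$ gives
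\begin{equation}\label{E:bump}
\one_{\Delta_\rho(P)}\le f\le\one_{\Delta_{K\rho}(P)},\qquad
\|\Nt(\nabla u_f)\|_p\lesssim\rho^{(n+1)/p-1}.
\end{equation}

\begin{remark}\label{R:norm}
Sobolev norms computed in different graph coordinates are equivalent under the Lewis--Murray condition, but not on every $\Lip(1,1/2)$ boundary \cite{Din26}. This is why we have made the convention explicit. Our proof needs only the existence of continuous data satisfying \eqref{E:bump} for some fixed $K$. This is also supplied by the estimate \cite[(4.3)]{DD17}, from which the original proof starts. So our proof applies under any reading of the norm for which that one does.
\end{remark}

\section{Basic Results and Local Estimates}

The first four lemmas are classical consequences of \eqref{E:elliptic}; see \cite{Mos64,Aro68,Tru68} and \cite[Chapter VI]{Lie96}. Statements for $L^*$ follow from those for $L$ by reversing time.

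\begin{lemma}[Caccioppoli and Moser estimates]\label{L:Moser}
If $w\ge0$ is a subsolution for $L$ or $L^*$ in $B_{2r}$, then for every $s>0$
\[
\sup_{B_r}w+r\Big(\fint_{B_r}|\nabla w|^2\Big)^{1/2}\le C_s\Big(\fint_{B_{2r}}w^s\Big)^{1/s}.
\]
\end{lemma}

\begin{lemma}[Harnack inequality]\label{L:Harnack}
If $u\ge0$ solves $Lu=0$ in $B_{4r}$, and $(Y,\tau),(X,t)\in B_r$ with $\tau<t$, then
\[
u(Y,\tau)\le u(X,t)\exp\Big(C+C\frac{|X-Y|^2}{t-\tau}\Big).
\]
\end{lemma}

\begin{lemma}[Maximum principle]\label{L:max}
Let $D\subset\Omega\cap\{t<t_1\}$ be open, where $t_1\in\R$, and let $w$ be a bounded solution of $L^*w=0$ in $D$. If $\limsup w\le0$ at every point of $\partial D$, then $w\le0$ in $D$.
\end{lemma}

\begin{lemma}[Boundary H\"older continuity]\label{L:decay}
There is $\alpha>0$ with the following property. Let $P\in\pO$ and $0<R<\infty$. Let $w\ge0$ be a bounded solution for $L$ or $L^*$ in $\Omega$ that vanishes continuously on $\Delta_R(P)$. Then for every $s>0$ and $Z\in T_{R/2}(P)$,
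\[
w(Z)\le C_s\Big(\frac{\|Z-P\|}{R}\Big)^\alpha\Big(R^{-n-2}\int_{T_R(P)}w^s\Big)^{1/s}.
\]
\end{lemma}

We recall why $R$ is unrestricted. Extended by zero, $w$ is a subsolution in $B_R(P)$, so Lemma \ref{L:Moser} bounds it on $B_{R/2}(P)$. By \eqref{E:geom}, it vanishes on a fixed proportion of both halves of every smaller ball centred at $P$. The weak Harnack inequality for $\sup_{B_r(P)}w-w$ then gives $\sup_{B_{\gamma r}(P)}w\le(1-\gamma)\sup_{B_r(P)}w$ for $r\le R/2$, with a fixed $\gamma\in(0,1)$, and one iterates.

Applying the lemma to the solutions with datum $1-\one_{\Delta_R(P)}$, we find $b\in(0,1/2)$ such that
\begin{equation}\label{E:half}
\omega^Z(\Delta_R(P))\ge\tfrac12\quad\text{and}\quad\omega_*^Z(\Delta_R(P))\ge\tfrac12\qquad\text{for }Z\in T_{bR}(P).
\end{equation}
Fix the aperture so that $a\ge1+2/b$. Taking $P$ nearest to $Z$ and $R=2\delta(Z)/b$ in \eqref{E:half} gives
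\begin{equation}\label{E:shadow}
\omega_*^Z\big(\{P'\in\pO:Z\in\Gamma(P')\}\big)\ge\tfrac12\qquad\text{for all }Z\in\Omega.
\end{equation}

\begin{lemma}[Green's identity]\label{L:identity}
If $Lu=0$ and $L^*v=0$ in $\Omega$, then for $\psi\in C_c^\infty(\Omega)$
\[
\int uv\,\partial_t\psi=\int(vA\nabla u-uA^*\nabla v)\cdot\nabla\psi.
\]
\end{lemma}

\begin{proof}
Let a subscript $h$ denote mollification in time. Test the mollified equations for $u$ and $v$ with $\psi v_h$ and $\psi u_h$ respectively, and combine them:
\[
\int u_hv_h\,\partial_t\psi=\int(A\nabla u)_h\cdot\nabla(\psi v_h)-\int(A^*\nabla v)_h\cdot\nabla(\psi u_h).
\]
In the limit $h\to0$ the two terms $\psi A\nabla u\cdot\nabla v$ cancel.
\end{proof}

\begin{lemma}[Poincar\'e type inequality]\label{L:layer}
There is $C_1=C_1(\ell)$ such that, for small $\eps>0$, every solution $u$ vanishing continuously on $\Delta_{C_1\eps}(P)$ satisfies
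\[
\int_{T_{4\eps}(P)}\Big(\frac{|u|}{\eps^2}+\frac{|\nabla u|}{\eps}\Big)\lesssim\int_{\Delta_{C_1\eps}(P)}\Nt(\nabla u)\dsig.
\]
\end{lemma}

\begin{proof}
Work in local coordinates. Integrating $\partial_{x_0}u$ upwards from the graph bounds the left side by a multiple of $\eps^{-1}\int_{T_{C\eps}(P)}|\nabla u|$. By Fubini's theorem this is at most a multiple of
\[
\frac1\eps\int_{T_{2C\eps}(P)}\Big(\fint_{B_{\delta(Z)/2}(Z)}|\nabla u|\Big)\mathrm dZ.
\]
The inner average is at most the value of $\Nt(\nabla u)$ at the boundary point vertically below $Z$. Integration in $x_0$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

Testing $(R)_p$ on a cut-off function is an idea of \cite{KP93}, also used in \cite{DD17}. In Step 1 we place the cut-off in the past, which removes the need for a Green's function. Step 2 is the usual decomposition into annuli; compare \cite{HLe18,GH20}. Step 3 replaces the theory of weights. It combines an analytic form of the stopping argument of Burkholder, Gundy and Silverstein \cite{BGS71} with averaging over many levels, a device familiar from the work of Keith and Zhong \cite{KZ08} on Poincar\'e inequalities.

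\step{1}{A pointwise bound.}

We show that for every Borel function $g\ge0$,
\begin{equation}\label{E:point}
v_g(Z)\lesssim\delta(Z)^{-(n+1)/q}\|g\|_q,\qquad Z\in\Omega.
\end{equation}
It suffices to treat $0\le g\in C_c(\pO)$. Indeed, by duality that case says that $\omega_*^Z$ has a density with $L^p$ norm $\lesssim\delta(Z)^{-(n+1)/q}$. For such $g$, the function $v=v_g$ is continuous on $\overline\Omega$ and vanishes after some time $t_1$. Fix $Z$, translate time so that $Z=(X,0)$, and put $r=\delta(Z)$ and $B=B_{r/4}(Z)$.

\step{1.a}{A bump in the past.}

Let $t_0=-r^2/4$, let $Y\in\partial\Omega_{t_0}$ be nearest to $X$, and put $P=(Y,t_0)$. By \eqref{E:slice}, $r/2\le|X-Y|\lesssim r$. Take $f$ as in \eqref{E:bump} with $\rho=\kappa r$, where $\kappa\le1/(4K)$ is a small fixed constant. Then $u=u_f\ge0$ satisfies
\begin{equation}\label{E:u}
u=0\ \text{ on }\pO\cap\{t\ge-\tfrac{3}{16}r^2\},\qquad u\gtrsim1\ \text{ on }B.
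\end{equation}
The first property follows from the support of $f$. For the second, let $X'$ be the point of the segment $[Y,X]$ at distance $b\rho/2$ from $Y$. Then $u(X',t_0)\ge1/2$ by \eqref{E:half}. Since $Y$ is a nearest point, \eqref{E:slice} gives $\delta\gtrsim r$ on $[X',X]\times\{t_0\}$. Apply Lemma \ref{L:Harnack} a bounded number of times: first along this segment, advancing in time by a small multiple of $r^2$, and then inside $B_{3r/4}(Z)$. This reaches every point of $B$, because $B$ lies at least $3r^2/16$ later than $t_0$.

\step{1.b}{Integration by parts.}

Choose a smooth non-decreasing $\theta:\R\to[0,1]$ with $\theta(t)=0$ for $t\le-r^2/8$ and $\theta'(t)\ge r^{-2}$ for $|t|\le r^2/16$. For $\eps\ll r$, mollify the indicator of $\Omega\cap\{\delta>2\eps\}$ at parabolic scale $\eps$. This gives $\eta\ge0$ with $\eta=0$ where $\delta<\eps$, $\eta=1$ where $\delta>3\eps$, and $|\nabla\eta|^2+|\partial_t\eta|\lesssim\eps^{-2}$.

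Since $v$ vanishes after time $t_1$, Lemma \ref{L:identity} applies to $\psi=\theta\eta$. With Lemma \ref{L:Moser} and \eqref{E:u} it yields
\begin{equation}\label{E:parts}
r^nv(Z)\lesssim r^{-2}\int_Bv\lesssim\int uv\,\theta'\eta
\lesssim\int_{S_\eps}\Big(\frac{uv}{\eps^2}+\frac{v|\nabla u|}{\eps}+\frac{u|\nabla v|}{\eps}\Big),
\end{equation}
where $S_\eps=\Omega\cap\{\eps\le\delta\le3\eps,\ -r^2/8\le t\le t_1\}$.

Cover $S_\eps$ by the balls $B_i=B_{\eps/4}(Z_i)$, where $\{Z_i\}$ is a maximal $\eps/4$-separated subset of $S_\eps$. Let $P_i\in\pO$ be nearest to $Z_i$, so that $2B_i\subset T_{4\eps}(P_i)$. The sets $\Delta_i=\Delta_{C_1\eps}(P_i)$ have bounded overlap. For small $\eps$ they lie in a fixed compact set $E\subset\pO$ on which $u=0$, by \eqref{E:u}.

Lemma \ref{L:Moser}, applied to both $u$ and $v$, gives
\[
\int_{B_i}u|\nabla v|\le\sup_{B_i}u\int_{B_i}|\nabla v|\lesssim\frac1\eps\sup_{2B_i}v\int_{2B_i}u.
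\]
Hence, by Lemma \ref{L:layer}, the contribution of $B_i$ to the last integral in \eqref{E:parts} is at most a multiple of
\[
\sup_{2B_i}v\int_{2B_i}\Big(\frac u{\eps^2}+\frac{|\nabla u|}\eps\Big)
\lesssim\sup_{2B_i}v\int_{\Delta_i}\Nt(\nabla u)\dsig.
\]
By uniform continuity, $\sup_{2B_i}v\le g+o(1)$ on $\Delta_i$ as $\eps\to0$, uniformly in $i$. Summing over $i$ and letting $\eps\to0$, we obtain from \eqref{E:bump}
\[
r^nv(Z)\lesssim\int_Eg\,\Nt(\nabla u)\dsig\lesssim r^{(n+1)/p-1}\|g\|_q.
\]
This is \eqref{E:point}. The hypothesis $(R)_p$ is not used again.

\step{2}{The weak type estimate.}

Let $g\ge0$ be a bounded Borel function in $L^q$, and put
\[
\mathcal Mg(P)=\sup_{R>0}\Big(R^{-n-1}\int_{\Delta_R(P)}g^q\dsig\Big)^{1/q}.
\]
Given $Z\in\Gamma(P)$, let $R_j=2^ja\delta(Z)$. Write $g=\sum_{j\ge0}g_j$, where $g_0$ is the restriction of $g$ to $\Delta_{R_1}(P)$ and $g_j$, $j\ge1$, is its restriction to $\Delta_{R_{j+1}}(P)\setminus\Delta_{R_j}(P)$. By \eqref{E:point},
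\[
v_{g_j}\lesssim(R_j/\delta)^{(n+1)/q}\mathcal Mg(P)\qquad\text{throughout }\Omega.
\]
In particular $v_{g_0}(Z)\lesssim\mathcal Mg(P)$. For $j\ge1$, Lemma \ref{L:decay} with $s=q/(2n+2)$ and the second bound in \eqref{E:geom} give
\[
v_{g_j}(Z)\lesssim2^{-j\alpha}\Big(R_j^{-n-2}\int_{T_{R_j}(P)}(R_j/\delta)^{1/2}\Big)^{1/s}\mathcal Mg(P)\lesssim2^{-j\alpha}\mathcal Mg(P).
\]
Summing in $j$ shows that $N(v_g)\lesssim\mathcal Mg$. The Vitali covering lemma and the first bound in \eqref{E:geom} now give
\begin{equation}\label{E:weak}
\nu^q\,\sigma(\{N(v_g)>\nu\})\lesssim\|g\|_q^q\qquad\text{for all }\nu>0.
\end{equation}

\step{3}{From weak type to strong type.}

Let $0\le g\in C_c(\pO)$ and $v=v_g$. For $j\in\mathbb Z$ consider the open set $O_j=\{N(v)>2^j\}$, and put $\beta_j=2^{jq}\sigma(O_j)$. Then $\|N(v)\|_q^q\sim\sum_j\beta_j$.

\step{3.a}{Applying the maximum principle.}

We claim that
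\begin{equation}\label{E:trunc}
\min(v,2^{j+1})\le v_{G_j}\ \text{ in }\Omega,\qquad\text{where }G_j=g\one_{\{g<2^{j+2}\}}+2^{j+2}\one_{O_j}.
\end{equation}
If $v(Z)\ge2^{j+1}$, then $\omega_*^Z(O_j)\ge1/2$ by \eqref{E:shadow}, so \eqref{E:trunc} holds at $Z$. It is trivial where $v=0$. There remains the open set $D=\Omega\cap\{0<v<2^{j+1}\}$, which is bounded above in time. On $\partial D\cap\Omega$ we have just shown that $v\le v_{G_j}$. If $P\in\partial D\cap\pO$, then $g(P)\le2^{j+1}$. So the first term of $G_j$ equals $g$ near $P$, and $\limsup(v-v_{G_j})\le0$ at $P$. Lemma \ref{L:max} proves the claim.

\step{3.b}{Averaging over $m$ levels.}

Let $m\ge1$ be an integer; the constants $C$ below do not depend on it. If $v(Z)>2^k$, then \eqref{E:trunc} gives $v_{G_j}(Z)>2^k$ for every $j\ge k$. The average of $G_k,\dots,G_{k+m-1}$ is at most $2^{k-1}+h_k$, where
\[
h_k=g\one_{E_k}+\frac4m\sum_{j=k}^{k+m-1}2^j\one_{O_j},\qquad E_k=\{2^{k-1}<g<2^{k+m+1}\}.
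\]
Hence $v_{h_k}(Z)>2^{k-1}$. This shows that $O_k\subset\{N(v_{h_k})>2^{k-1}\}$. A sum of distinct powers of $2$ is at most twice its largest term, so \eqref{E:weak} applied to $h_k$ yields
\[
\beta_k\le C\int_{E_k}g^q\dsig+\frac C{m^q}\sum_{j=k}^{k+m-1}\beta_j.
\]

Fix $k_0\in\mathbb Z$ and let $S=\sum_{k\ge k_0}\beta_k$. This sum is finite: each term is finite by \eqref{E:weak}, and $O_k$ is empty for large $k$ because $v$ is bounded. No point belongs to more than $m+2$ of the sets $E_k$, and therefore
\[
S\le C(m+2)\|g\|_q^q+Cm^{1-q}S.
\]
Since $q>1$, we can fix $m$ with $Cm^{1-q}\le1/2$ and absorb the last term. Letting $k_0\to-\infty$ gives
\[
\|N(v_g)\|_q\lesssim\|g\|_q.
\]

Finally, let $g\in L^q$ be any continuous function. The integral defining $v_g$ converges by \eqref{E:point}. Choose $0\le g_i\in C_c(\pO)$ increasing to $|g|$. Then $N(v_{g_i})$ increases to $N(v_{|g|})\ge N(v_g)$, so the estimate extends to $g$ by monotone convergence. Thus $(D^*)_{p'}$ is solvable. \qed

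\end{document}
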